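\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{etoolbox}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{step}{Step}
\AtBeginEnvironment{proof}{\setcounter{step}{0}}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont,label=(\roman*),leftmargin=*}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\fC}{\mathfrak C}
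\newcommand{\dd}{\,\mathrm d}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\DeclareMathOperator{\dv}{div}

\title[Convection with white noise boundary conditions]{Global well-posedness of Rayleigh--B\'enard convection with white noise Dirichlet boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Boussinesq equations, Dirichlet boundary noise, global pathwise well-posedness, boundary renormalization, Hardy inequality}

\begin{document}

\begin{abstract}
Consider a Boussinesq fluid between two no-slip plates, where the temperature of the lower plate is white in time and statistically homogeneous in space. In two dimensions, global pathwise well-posedness is proved for large data and any noise intensity if the driving Wiener process takes values in $H^{-1/2}$. This threshold is sharp. Space-time white noise lies just beyond it, and gives a global solution once the plate temperature is lowered by a logarithmically divergent constant. In three dimensions, global weak solutions are constructed. The proof joins the weighted Hardy estimates of Z\"ochling~\cite{Z} to a dual estimate for the work done by buoyancy.
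\end{abstract}
\maketitle

\section{Introduction}

The Boussinesq equations describe a layer of fluid that is heated from below and set in motion by buoyancy. For constant plate temperatures, the two-dimensional problem is globally well posed and the three-dimensional problem has global weak solutions, see~\cite{FMT}.

This article concerns a lower plate whose temperature fluctuates as a white noise in time. Da Prato and Zabczyk~\cite{DPZ} observed that even the heat equation has no $L^2$-valued solution for such Dirichlet data. Its solutions blow up at the wall and belong to weighted spaces~\cite{AB,BGPR}. For convection, both the energy estimate and the maximum principle for the temperature are therefore lost. Global results have been obtained with the noise in the bulk~\cite{FGRW} or in a dynamical boundary condition~\cite{BDS}. The closest work on Dirichlet temperature noise known to us is that of Del Sarto and Lenzi~\cite{DSL}. They solve a three-dimensional Boussinesq system with small data up to a stopping time, which reaches a given horizon with high probability if the noise is weak. Global solvability for large data and arbitrary intensity has, to our knowledge, been open in both dimensions.

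Theorem~\ref{thm-main} settles the two-dimensional problem for every spatially homogeneous noise with bounded spectrum. If the Wiener process takes values in $H^{-1/2}(\T)$, there is a unique global solution. Otherwise, spatially regularized solutions diverge, but they converge globally in time after a constant is subtracted from the plate temperature. For space-time white noise truncated at frequency $N$, this constant is of order $\log N$. Theorem~\ref{thm-3d} gives global weak solutions in three dimensions for noise in $H^{-s}(\T^2)$ with $s<1/2$.

For boundary noise acting on the velocity, the Neumann case was treated in~\cite{AL} for the two-dimensional Navier--Stokes equations and in~\cite{BHHS,Z} for the primitive equations. The global result of~\cite{ABL} for Dirichlet data requires fractional noise with Hurst parameter above $3/4$. Renormalization of boundary conditions was found by Gerencs\'er and Hairer~\cite{GH1,GH2} for singular equations with noise in the bulk. In our setting the counterterm is the mean convective heat flux that the boundary noise generates.

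Following Da Prato and Debussche~\cite{DPD}, we subtract explicit stochastic terms and study a remainder $(v,\eta)$. The first term is the solution $Z$ of the heat equation with the noisy datum. For space-time white noise, it has size $z^{-3/2}$ at distance $z$ from the plate. It drives a Stokes flow $U$ of size $z^{1/2}$, so the mean of the flux $UZ$ just fails to be integrable. This is the origin of the counterterm.

The main difficulty is the flux $vZ$ in the equation for $\eta$. Our starting point is the idea of~\cite{Z}: the singularity of a boundary stochastic convolution is compensated by a power of the distance to the wall, and Hardy's inequality moves that power onto a velocity that vanishes there. One power suffices for the Neumann noise of~\cite{Z}. Here the factorization reads
\[
|vZ\cdot\nabla\varphi|=\Big|\frac vz\,(z^\alpha Z)\cdot z^{1-\alpha}\nabla\varphi\Big|,\qquad \alpha>\frac32,
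\]
and more than half a power must be absorbed by the test function $\varphi$. For a global bound, the result must also grow more slowly than the energy $\cE$ of $v$.

We take for $\varphi$ the solution of the backward advection--diffusion equation whose source is the vertical velocity. It represents the work done by buoyancy. Since the vertical velocity is the material derivative of the height, $\varphi$ is bounded independently of $v$. This is a dual form of the classical relation between dissipation and heat transport~\cite{Ho,DC}. The key estimate, Lemma~\ref{lem-weight}, then gives
\[
\|z^{-\gamma}\nabla\varphi\|_{L^2_{t,x,z}}\lesssim\cE^{2/5}\qquad\text{for all }0\le\gamma<\tfrac12 .
\]
Thus the work is $O(\cE^{9/10})$ whenever $\alpha<3/2$. The gap between $9/10$ and $1$ lets us pass the endpoint by interpolation with a crude polynomial bound.

Section~\ref{sec-setting} introduces the solution class and states the results. The stochastic terms and the counterterm are constructed in Section~\ref{sec-noise}. Section~\ref{sec-local} contains the local theory for the remainder, and Section~\ref{sec-global} its global bounds. The theorems are proved in Section~\ref{sec-proof}.

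\section{Setting and main results}\label{sec-setting}

Let $\T=\R/2\pi\ZZ$ carry the normalized measure, and put $\Omega=\T\times(0,1)$ and $Q_T=(0,T)\times\Omega$. Points of $\Omega$ are written $(x,z)$, the vertical unit vector is $e_z$, and $u^z=u\cdot e_z$. For $\nu,\kappa>0$ we study
\begin{equation}\label{eq-B}
\left\{
\begin{aligned}
\dt u-\nu\Delta u+\dv(u\otimes u)+\nabla p&=\theta e_z, &\dv u&=0,\\
\dt\theta-\kappa\Delta\theta+\dv(u\theta)&=0, &(u,\theta)|_{t=0}&=(u_0,\theta_0),
\end{aligned}\right.
\end{equation}
with a constant $a\in\R$ and the boundary conditions
\begin{equation}\label{eq-bc}
u|_{z=0,1}=0,\qquad\theta|_{z=1}=0,\qquad
\theta|_{z=0}=a+\xi,\qquad \xi=\sum_{k\in\ZZ}\sigma_ke^{ikx}\dot\beta_k .
\end{equation}
The $\beta_k$ are complex Brownian motions on a filtered probability space, with $\beta_{-k}=\overline{\beta_k}$ and $\EE|\beta_k(t)|^2=t$, and otherwise independent. The \emph{spectrum} $\sigma=(\sigma_k)$ is a real, even, bounded sequence. We call it \emph{regular} if
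\[
\sum_{k\ne0}\frac{\sigma_k^2}{|k|}<\infty .
\]
Space-time white noise corresponds to a nonzero constant spectrum and is not regular. We say that spectra \emph{converge boundedly} if they are uniformly bounded and converge for each $k$.

Let $B$ be the negative Dirichlet Laplacian on $L^2(\Omega)$. Let $A$ be the no-slip Stokes operator on the space of solenoidal $L^2$ fields that are tangent to the walls. Both operators are positive and self-adjoint, and their domains lie in $H^2\cap H_0^1$, see~\cite{Te}. For $s\in\R$, we denote the associated scales by $H_s=D(B^{s/2})$ and $V_s=D(A^{s/2})$. For $0\le s\le2$, they embed in the Sobolev space $H^s(\Omega)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

We need the Hardy inequalities
\begin{equation}\label{eq-hardy}
\|z^{-s}f\|_2\lesssim\|f\|_{H_s}\quad(0\le s<\tfrac32),\qquad
\|z^{-s}\nabla f\|_2\lesssim\|f\|_{H_{1+s}}\quad(0\le s<\tfrac12),
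\end{equation}
which also hold for the spaces $V_s$. The second one is the inequality $\|z^{-s}g\|_2\lesssim\|g\|_{H^s}$ for $s<1/2$, see~\cite[Chapter~1, \S11]{LM}. The first follows by interpolation from $\|f/z\|_2\le2\|\dz f\|_2$ when $s\le1$, and from $\|z^{-s}f\|_2\le2\|z^{1-s}\dz f\|_2$ when $s>1$. The vertical component of a solenoidal field does better:
\begin{equation}\label{eq-hardy2}
\|z^{-s}\Phi^z\|_2\lesssim\|\Phi\|_{V_s}\qquad(0\le s\le2).
\end{equation}
Indeed, for $\Phi\in V_2$ both $\Phi^z$ and $\dz\Phi^z$ vanish at $z=0$. This gives the case $s=2$, and the other cases follow by interpolation. Finally, if $\dt v+\nu Av=f$ on an interval $I$ with left endpoint $t_0$, the spectral theorem gives
\begin{equation}\label{eq-MR}
\|v\|_{C(I;V_s)}+\|v\|_{L^2(I;V_{s+1})}\lesssim\|v(t_0)\|_{V_s}+\|f\|_{L^2(I;V_{s-1})}
\end{equation}
with a constant independent of $I$. The same holds for $\kappa B$ on the scale $H_s$.

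Let $\Gamma(t,z,z')$ be the Dirichlet heat kernel of $\kappa\dz^2$ on $(0,1)$. We define the boundary kernels and the stochastic convolution by
\begin{equation}\label{eq-Z}
\begin{gathered}
K(t,z)=\kappa\,\partial_{z'}\Gamma(t,z,0),\qquad K_k=e^{-\kappa k^2t}K,\\
Z_k(t,z)=\int_0^tK_k(t-r,z)\dd\beta_k(r),\qquad Z=\sum_k\sigma_kZ_ke^{ikx}.
\end{gathered}
\end{equation}

The boundary condition is imposed weakly. A \emph{test pair} $(\Phi,\varphi)$ is smooth on $\overline{Q_T}$ and vanishes at $t=T$. It satisfies $\dv\Phi=0$, and $\Phi$, $\varphi$, $\Delta\varphi$ vanish on the walls. The weak form of \eqref{eq-B}--\eqref{eq-bc} is
\begin{equation}\label{eq-weak}
\begin{aligned}
-\int_{Q_T}\big(u\cdot(\dt\Phi+\nu\Delta\Phi)+u\otimes u:\nabla\Phi+\theta\Phi^z\big)&=\int_\Omega u_0\cdot\Phi(0),\\
-\int_{Q_T}\theta\,(\dt\varphi+\kappa\Delta\varphi+u\cdot\nabla\varphi)&=\int_\Omega\theta_0\varphi(0)+\kappa\big\langle a+\xi,\dz\varphi|_{z=0}\big\rangle ,
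\end{aligned}
\end{equation}
where the bracket is the distributional pairing in $(t,x)$. A \emph{solution} on $(0,T)$ is a pair $(u,\theta)$ such that, almost surely, $u\theta\in L^1(Q_T)$, the identities \eqref{eq-weak} hold for all test pairs, and
\[
(u,\theta-Z)\in\cS_T:=L^4(0,T;V_{5/6})\times L^4(0,T;L^{12/5}(\Omega)).
\]
It is \emph{adapted} if its restriction to $(0,t)$ is measurable at time $t$ for every $t$. In two dimensions we fix
\[
\alpha=\frac{151}{100}.
\]

\begin{thm}\label{thm-main}
Let $T>0$, $u_0\in V_{1/3}$ and $\theta_0\in L^2(\Omega)$. There are numbers $c_k$, $k\ne0$, depending only on $\nu$ and $\kappa$ and comparable to $|k|^{-1}$, such that the following holds with $\fC(\sigma)=\sum_{k\ne0}\sigma_k^2c_k$.
\begin{enumerate}
\item If $\sigma$ is regular and $a\in\R$, then \eqref{eq-B}--\eqref{eq-bc} has an adapted solution on $(0,T)$, and solutions are pathwise unique.
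\item Let $\sigma$ be any spectrum, let $b\in\R$, and let regular spectra $\sigma^{(n)}$ converge boundedly to $\sigma$. Denote by $Z^{(n)}$ their convolutions, and by $(u^{(n)},\theta^{(n)})$ the solutions with
\[
a=b-\fC(\sigma^{(n)}).
\]
Then there is an adapted pair $(u,\theta)$, independent of the approximating sequence, such that in probability
\[
(u^{(n)},\theta^{(n)}-Z^{(n)})\to(u,\theta-Z)\ \text{ in }\cS_T,\qquad z^\alpha Z^{(n)}\to z^\alpha Z\ \text{ in }C(\overline{Q_T}).
\]
\item If $\sigma$ in \textup{(ii)} is not regular and $a$ is instead kept fixed, then $\|(u^{(n)},\theta^{(n)}-Z^{(n)})\|_{\cS_T}\to\infty$ in probability.
\end{enumerate}
The pairs in \textup{(i)} and \textup{(ii)} are consistent for different $T$, so they are defined for all positive times.
\end{thm}

For $\Omega=\T^2\times(0,1)$, we use the same definitions with $k\in\ZZ^2$.

\begin{thm}\label{thm-3d}
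Let $\Omega=\T^2\times(0,1)$, $u_0\in V_0$, $\theta_0\in L^2(\Omega)$ and $a\in\R$. Suppose that $\sum_k\sigma_k^2(1+|k|)^{-2s}<\infty$ for some $0\le s<1/2$. For almost every realization of the noise, there is a pair $(u,\theta)$ on $(0,\infty)\times\Omega$ such that, for every $T$,
\[
u\in L^\infty(0,T;V_0)\cap L^2(0,T;V_1),\qquad\theta-Z\in L^{3/2}(Q_T),\qquad u\theta\in L^1(Q_T),
\]
and \eqref{eq-weak} holds for all test pairs.
\end{thm}

Neither theorem requires smallness. In three dimensions we do not claim uniqueness or adaptedness, and space-time white noise is not covered. Sections~\ref{sec-noise}--\ref{sec-global} are two-dimensional unless stated otherwise.

\section{The boundary forcing and its renormalization}\label{sec-noise}

We first estimate the response of the linearized system to one Fourier mode of the boundary temperature. By reflection, for $0<t\le T$ and $j=0,1,2$,
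\begin{equation}\label{eq-Gamma}
|\partial_{z'}^j\Gamma(t,z,z')|\le C_Tt^{-(1+j)/2}e^{-c(z-z')^2/t}.
\end{equation}
Dirichlet heat kernels increase with the domain, so comparison with the half-line gives
\begin{equation}\label{eq-K}
0<K(t,z)\le\frac{z}{\sqrt{4\pi\kappa}\,t^{3/2}}e^{-z^2/(4\kappa t)},\qquad\int_0^\infty K(t,z)\dd t\le1 .
\end{equation}
For $k\ne0$, we define the vector $L_k(t,z)$ by requiring that $\ell_k=L_ke^{ikx}$ solve
\[
\dt\ell_k+\nu A\ell_k=K_ke^{ikx}e_z,\qquad\ell_k(0)=0 .
\]
The force is interpreted in $V_{-1}$ through \eqref{eq-hardy2}. The solution has this form because $A$ commutes with horizontal translations. We put $L_0=0$, since $\Phi^z$ has zero horizontal mean for every $\Phi\in V_0$. The constants in Theorem~\ref{thm-main} are
\begin{equation}\label{eq-ck}
c_k=\frac1\kappa\operatorname{Re}\int_0^\infty\!\!\int_0^1L_k^zK_k\dd z\dd t .
\end{equation}

\begin{lem}\label{lem-kernels}
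For $t\ge0$ and $k\in\ZZ$,
\begin{equation}\label{eq-Kk}
\int_t^\infty K_k(r,z)^2\dd r\lesssim e^{-\kappa k^2t}z^{-2}e^{-|k|z}.
\end{equation}
For $k\ne0$ and $0\le\varepsilon\le1/4$,
\begin{equation}\label{eq-Lk}
\int_0^\infty\|\ell_k\|_{V_{1-\varepsilon}}^2\dd t\lesssim|k|^{-1-2\varepsilon},\qquad
\int_0^\infty|L_k(t,z)|^2\dd t\lesssim z^{1-2\varepsilon}|k|^{-1-2\varepsilon}.
\end{equation}
Moreover, $|k|^{-1}\lesssim c_k\lesssim|k|^{-1}$.
\end{lem}

\begin{proof}
The bound \eqref{eq-Kk} follows from \eqref{eq-K}, the inequality $\kappa k^2r+z^2/(4\kappa r)\ge|k|z$, and the identity $\int_0^\infty z^2r^{-3}e^{-z^2/(4\kappa r)}\dd r=Cz^{-2}$. By \eqref{eq-MR} and \eqref{eq-hardy2},
\[
\int_0^\infty\|\ell_k\|_{V_{1-\varepsilon}}^2\dd t\lesssim\int_0^\infty\|z^{1+\varepsilon}K_k\|_2^2\dd t\lesssim\int_0^1z^{2\varepsilon}e^{-|k|z}\dd z\lesssim|k|^{-1-2\varepsilon}.
\]
The pointwise bound follows because $L_k(t,0)=0$ and $H^{1-\varepsilon}(0,1)\hookrightarrow C^{1/2-\varepsilon}[0,1]$.

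The energy identity for $\ell_k$ on $(0,\infty)$ reads $\kappa c_k=\nu\int_0^\infty\|\nabla\ell_k\|_2^2\dd t$. This gives $c_k\lesssim|k|^{-1}$. For the lower bound, fix a nonzero function $0\le\chi\in C_c^\infty(0,1)$, and test the equation for $\ell_k$ with the solenoidal field
\[
\Phi=\chi(k^2t)\big(i\operatorname{sgn}(k)\chi'(|k|z),\ \chi(|k|z)\big)e^{ikx}.
\]
Since $\|\ell_k\|_2\le|k|^{-1}\|\nabla\ell_k\|_2$, we obtain
\[
\int_0^\infty\!\!\int_0^1K_k\,\chi(k^2t)\chi(|k|z)\dd z\dd t
\lesssim c_k^{1/2}\big(|k|^{-1}\|\dt\Phi\|_{L^2L^2}+\|\nabla\Phi\|_{L^2L^2}\big)\lesssim c_k^{1/2}|k|^{-1/2}.
\]
The function $k^{-2}K(t/k^2,z/|k|)$ is the boundary kernel of the interval $(0,|k|)$, so it is at least $K(t,z)$ for $0<z<1$. After rescaling, the left-hand side is therefore at least $c|k|^{-1}$.
\end{proof}

For a finitely supported spectrum, we set
\[
U_k(t,z)=\int_0^tL_k(t-r,z)\dd\beta_k(r),\qquad U=\sum_k\sigma_kU_ke^{ikx}.
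\]
The lemma gives $\EE|UZ|\le C_\sigma z^{-1/2}$, so $UZ$ is integrable. Given $b\in\R$, we let $Y$ be the Duhamel solution of
\[
\dt Y-\kappa\Delta Y=-\dv(UZ),\qquad Y|_{z=0}=b-\fC(\sigma),\qquad Y|_{z=1}=0,\qquad Y(0)=0 .
\]
By Duhamel's formula and the stochastic Fubini theorem, every test pair satisfies
\begin{gather}
-\int_{Q_T}Z(\dt\varphi+\kappa\Delta\varphi)=\kappa\langle\xi,\dz\varphi|_{z=0}\rangle,\qquad
-\int_{Q_T}U\cdot(\dt\Phi+\nu\Delta\Phi)=\int_{Q_T}Z\Phi^z,\label{eq-ZU}\\
-\int_{Q_T}\big(Y(\dt\varphi+\kappa\Delta\varphi)+ZU\cdot\nabla\varphi\big)=\kappa\langle b-\fC(\sigma),\dz\varphi|_{z=0}\rangle.\label{eq-Y}
\end{gather}
We measure the triple $(Z,U,Y)$ in the Banach space $\cX_T$ with norm
\[
\|z^\alpha Z\|_{C(\overline{Q_T})}+\|U\|_{L^8(0,T;V_{5/6})}+\|Y\|_{L^4(Q_T)} .
\]

\begin{prop}\label{prop-noise}
Fix $b\in\R$. The map $\sigma\mapsto(Z,U,Y)$ extends to all spectra in such a way that bounded convergence of spectra implies convergence in $L^4(\PP;\cX_T)$. The triple is adapted and satisfies \eqref{eq-ZU}. If $\sigma$ is regular, then almost surely $UZ\in L^1(Q_T)$ and \eqref{eq-Y} holds.
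\end{prop}

\begin{proof}
There are four steps. In the first three, $\sigma$ is finitely supported, and the constants depend on it only through $\sup_k|\sigma_k|$.

\begin{step}[The Gaussian terms]\label{step-gauss}
It\^o's isometry and \eqref{eq-Kk} give
\[
\EE|Z(t,x,z)|^2\lesssim z^{-2}\sum_k\sigma_k^2e^{-|k|z}\lesssim z^{-3}.
\]
Extend $Z$ by zero to $t<0$ and oddly across $z=1$. It is then a smooth solution of the heat equation for $0<z<2$. Let $3/2<\alpha'<\alpha$. The mean value inequality on backward parabolic cylinders of radius $z/2$, together with the Gaussian moment bounds, gives
\[
\EE\sup_{Q_T}|z^{\alpha'}Z|^p\lesssim\EE\int_{Q_T}z^{\alpha'p-4}|Z|^p\lesssim\int_0^1z^{(\alpha'-3/2)p-4}\dd z .
\]
The last integral is finite for large $p$. In particular, $z^\alpha Z$ extends continuously to $z=0$. Next, \eqref{eq-Lk} with $\varepsilon=1/6$ gives $\EE\|U(t)\|_{V_{5/6}}^2\lesssim\sum_{k\ne0}\sigma_k^2|k|^{-4/3}$. Since $U(t)$ is Gaussian, its eighth moment is bounded as well.
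\end{step}

\begin{step}[The fluctuation of the flux]
Let $G=UZ-\EE[UZ]$, with horizontal Fourier coefficients $G_n$. By Wick's formula, $U_kZ_l$ and $U_{k'}Z_{l'}$ are uncorrelated unless $\{k,l\}=\{k',l'\}$, also when they are evaluated at different times and heights. Wick's formula and the Cauchy--Schwarz inequality give
\[
\EE|G_n(t,z)|^2\le2\sum_{k+l=n}\sigma_k^2\sigma_l^2\,\EE|U_k(t,z)|^2\,\EE|Z_l(t,z)|^2\lesssim z^{-5/4}.
\]
In the last bound we used Lemma~\ref{lem-kernels} with $\varepsilon=1/8$.

Let $\widetilde Y$ solve $\dt\widetilde Y-\kappa\Delta\widetilde Y=-\dv G$ with zero data. Writing $G_n^x$ for the horizontal component, its Fourier coefficients are
\[
\widetilde Y_n(t,z)=\int_0^t\!\!\int_0^1e^{-\kappa n^2r}\big(\partial_{z'}\Gamma(r,z,z')G_n^z-in\Gamma(r,z,z')G_n^x\big)(t-r,z')\dd z'\dd r .
\]
Put $y_n=(\EE|\widetilde Y_n|^2)^{1/2}$. We apply Minkowski's inequality, \eqref{eq-Gamma}, and Young's convolution inequality from $L^{3/2}$ to $L^4$. This yields
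\[
\|y_n(t)\|_{L^4(0,1)}\lesssim\|z^{-5/8}\|_{L^{3/2}(0,1)}\int_0^Te^{-\kappa n^2r/2}r^{-17/24}\dd r\lesssim(1+|n|)^{-7/12}.
\]
The $\widetilde Y_n$ are uncorrelated, and $\widetilde Y$ lies in the second Wiener chaos, where all moments are equivalent~\cite[Chapter~5]{Ja}. Hence
\[
\EE\|\widetilde Y(t)\|_4^4\lesssim\int_0^1\Big(\sum_ny_n(t,z)^2\Big)^2\dd z\le\Big(\sum_n\|y_n(t)\|_{L^4(0,1)}^2\Big)^2\lesssim1 .
\]
\end{step}

\begin{step}[The mean flux and the counterterm]
The mean of $UZ$ does not depend on $x$, so only its vertical component contributes to the divergence. That component is $\sum_{k\ne0}\sigma_k^2m_k$, where
\[
m_k(t,z)=\operatorname{Re}\int_0^tL_k^z(r,z)K_k(r,z)\dd r .
\]
Set $d_k(t)=\kappa^{-1}\int_0^1m_k(t,z)\dd z-c_k$. Lemma~\ref{lem-kernels} with $\varepsilon=0$ and the definition \eqref{eq-ck} give
\[
|m_k(t,z)|\lesssim|k|^{-1/2}z^{-1/2}e^{-|k|z/2},\qquad|d_k(t)|\lesssim|k|^{-1}e^{-\kappa k^2t/2}.
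\]
With $\rho(t,z)=\int_0^tK(r,z)\dd r\in[0,1]$, Duhamel's formula becomes
\[
Y=\widetilde Y+b\rho+\sum_{k\ne0}\sigma_k^2R_k,
\]
where we have used $K=\kappa\,\partial_{z'}\Gamma(\cdot,\cdot,0)$ to write
\[
R_k(t,z)=\int_0^t\!\!\int_0^1\big(\partial_{z'}\Gamma(r,z,z')-\partial_{z'}\Gamma(r,z,0)\big)m_k(t-r,z')\dd z'\dd r+\int_0^tK(r,z)d_k(t-r)\dd r .
\]
By \eqref{eq-Gamma}, the norm in $L^4(\mathrm dz)$ of the kernel difference is at most a constant times
\[
\min\{r^{-7/8},z'r^{-11/8}\}\le(z')^{1/8}r^{-15/16}.
\]
Together with \eqref{eq-K}, this gives
\[
\|R_k\|_{L^4(Q_T)}\lesssim\sup_t\int_0^1z^{1/8}|m_k(t,z)|\dd z+\|d_k\|_{L^4(0,T)}\lesssim|k|^{-9/8},
\]
which is summable in $k$.
\end{step}

\begin{step}[Passage to the limit]
The same estimates apply to the difference of the triples belonging to $\sigma$ and $\sigma'$. One replaces $\sigma_k$ by $\sigma_k-\sigma_k'$ in the Gaussian terms, and $\sigma_k\sigma_l$ by $\sigma_k\sigma_l-\sigma_k'\sigma_l'$ in the quadratic terms. Each sum and integral above has a majorant that depends only on a bound for the spectra. By dominated convergence, a boundedly convergent sequence of finitely supported spectra therefore has triples that are Cauchy in $L^4(\PP;\cX_T)$. This defines the extension, and a diagonal argument gives its continuity.

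Adaptedness passes to the limit. So does \eqref{eq-ZU}, because $\alpha<2$ and $Z$ is paired with functions of size $O(z)$. If $\sigma$ is regular, then Lemma~\ref{lem-kernels} shows that $U/z$ and $zZ$ of the truncated spectra converge in $L^2(\PP\times Q_T)$. Their products converge in $L^1$, and the counterterms converge too. This proves \eqref{eq-Y}.\qedhere
\end{step}
\end{proof}

\section{Local existence and stability}\label{sec-local}

In this section and the next, $(Z,U,Y)$ is a deterministic element of $\cX_T$ with norm at most $M$. Substituting $u=U+v$ and $\theta=Z+Y+\eta$ into \eqref{eq-B} leads to
\begin{equation}\label{eq-rem}
\left\{
\begin{aligned}
\dt v+\nu Av&=-\dv(u\otimes u)+(Y+\eta)e_z,\qquad u=U+v,\\
\dt\eta+\kappa B\eta&=-\dv\big(u(Y+\eta)+vZ\big).
\end{aligned}\right.
\end{equation}
Divergences are defined by moving the derivative onto the test function. The product $UZ$ no longer appears. On a compact interval $I$, we solve \eqref{eq-rem} in
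\[
\cW(I)=\big(C(I;V_{1/3})\cap L^2(I;V_{4/3})\big)\times\big(C(I;H_{-1/3})\cap L^2(I;H_{2/3})\big).
\]

\begin{prop}\label{prop-local}
\begin{enumerate}
\item For every $R$ there is $\tau=\tau(M,R)>0$ with the following property. If $I\subset[0,T]$ has length at most $\tau$, then every initial value of norm at most $R$ in $V_{1/3}\times H_{-1/3}$ gives a solution of \eqref{eq-rem} in $\cW(I)$. It is a Lipschitz function of the initial value and the triple in these balls. On any interval, solutions in $\cW$ with the same data coincide.
\item The norm of a solution in $\cW([0,S])$, $S\le T$, is bounded in terms of $T$, $M$, the norm of its initial value, and $\|v\|_{L^4(0,S;V_{1/2})}$.
\end{enumerate}
\end{prop}

\begin{proof}
We first bound the right-hand side and then apply the contraction principle.

\begin{step}[Spatial estimates]
The divergence maps $L^2$ to $V_{-1}$ and $H^1$ to $V_0$, hence $H^{1/3}$ to $V_{-2/3}$. In two dimensions, $H^{s_1}\cdot H^{s_2}\subset H^{s_1+s_2-1}$ for $0<s_1,s_2<1$, see~\cite[Corollary~2.55]{BCD}. Consequently,
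\begin{equation}\label{eq-prod}
\|\dv(u\otimes u')\|_{V_{-2/3}}\lesssim\|u\|_{V_{s_1}}\|u'\|_{V_{s_2}}\qquad\text{if }s_1+s_2=\tfrac43,\quad0<s_1,s_2<1 .
\end{equation}
For $\varphi\in H_{4/3}$, both $\|\nabla\varphi\|_3$ and $\|z^{-1/3}\nabla\varphi\|_2$ are bounded by $C\|\varphi\|_{H_{4/3}}$. We also have $V_{1/2}\subset L^4$ and $\alpha<5/4+1/3$. H\"older's inequality and \eqref{eq-hardy} thus give
\begin{equation}\label{eq-prod2}
\|\dv(u\vartheta)\|_{H_{-4/3}}\lesssim\|u\|_{V_{1/2}}\|\vartheta\|_{12/5},\qquad
\|\dv(vZ)\|_{H_{-4/3}}\lesssim\|z^\alpha Z\|_\infty\|v\|_{V_{5/4}} .
\end{equation}
\end{step}

\begin{step}[The fixed point and continuation]
Let $|I|\le\tau\le1$ and write $w=(v,\eta)$. Interpolation and the embedding $H_{1/6}\subset L^{12/5}$ give
\[
\|v\|_{L^4V_{5/6}}+\|\eta\|_{L^4L^{12/5}}\lesssim\|w\|_{\cW},\qquad
\|v\|_{L^4V_{1/2}}+\|v\|_{L^2V_{5/4}}\lesssim\tau^{1/24}\|w\|_{\cW}.
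\]
Let $\cN(w)$ denote the right-hand side of \eqref{eq-rem}, measured in $L^2(I;V_{-2/3}\times H_{-4/3})$. We use \eqref{eq-prod} with the exponents $1/2$ and $5/6$, together with \eqref{eq-prod2}, and find
\begin{equation}\label{eq-tame}
\|\cN(w)\|\lesssim\big(\|u\|_{L^4(I;V_{1/2})}+(1+M)\tau^{1/24}\big)\big(M+\|w\|_{\cW(I)}\big).
\end{equation}
Moreover, $\|u\|_{L^4(I;V_{1/2})}\lesssim\tau^{1/24}(M+\|w\|_{\cW})$. If $w,w'$ have norm at most $R'$ and $\cN'$ belongs to a second triple of norm at most $M$, bilinearity gives
\[
\|\cN(w)-\cN'(w')\|\lesssim\tau^{1/24}(1+M+R')\big(\|w-w'\|_{\cW}+\|(Z,U,Y)-(Z',U',Y')\|_{\cX_T}\big).
\]
Together with \eqref{eq-MR}, these bounds give a contraction for small $\tau$. They also give the Lipschitz dependence and, applied on successive short intervals, uniqueness.

For (ii), divide $[0,S]$ into intervals on which the first factor in \eqref{eq-tame} is smaller than a suitable constant. Their number is bounded in terms of $T$, $M$ and $\|v\|_{L^4(0,S;V_{1/2})}$. On each of them, \eqref{eq-MR} and absorption bound $\|w\|_{\cW}$ by $C(M+\|w(t_0)\|_{V_{1/3}\times H_{-1/3}})$, where $t_0$ is the left endpoint. Iterating proves (ii).\qedhere
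\end{step}
\end{proof}

\section{Global a priori estimates}\label{sec-global}

The flux $vZ$ need not be square integrable, so the temperature remainder has no direct energy estimate. We control it through the backward problem
\begin{equation}\label{eq-dual}
-\partial_r\varphi-\kappa\Delta\varphi-u\cdot\nabla\varphi=g\ \text{ in }Q_t,\qquad\varphi|_{z=0,1}=0,\qquad\varphi(t)=0,
\end{equation}
where $0<t\le T$ and $r$ is the time variable. Put $\cD_t=H^1(0,t;L^2)\cap L^2(0,t;H_2)\cap C([0,t];H_1)$.

\begin{lem}[The dual problem]\label{lem-dual}
Let $u\in L^4(0,t;V_{1/2})$, $\lambda\in\{0,1\}$, $f\in L^4(Q_t)$ and $g=\lambda u^z+f$. Then \eqref{eq-dual} has a solution $\varphi\in\cD_t$ with
\[
\|\varphi\|_{L^\infty(Q_t)}\le m:=\lambda+C\|f\|_{L^4(Q_t)},\qquad
\|\varphi\|_{\cD_t}\le C\big(\|g\|_{L^2(Q_t)}+m\|u\|_{L^4(Q_t)}^2\big),
\]
where $C$ depends only on $\kappa$ and $T$.
\end{lem}

\begin{proof}
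First let $u$ and $f$ be smooth. Write $\varphi=\lambda\varphi_1+\varphi_2$, where $\varphi_1$ and $\varphi_2$ have the sources $u^z$ and $f$. Since $u\cdot\nabla z=u^z$, the function $\varphi_1+z$ solves the homogeneous equation. Its values on the parabolic boundary lie in $[0,1]$. The maximum principle gives $0\le\varphi_1+z\le1$, so $|\varphi_1|\le1$.

For $\varphi_2$ we use Nash's estimate~\cite{Na}. In dimension $d$, the Dirichlet propagator over a time $r$ satisfies
\begin{equation}\label{eq-nash}
\|\cdot\|_{L^p\to L^\infty}\le Cr^{-d/(2p)}\qquad(1\le p\le\infty).
\end{equation}
The constant is independent of the solenoidal drift, which drops out of the $L^1$ and $L^2$ estimates used in the proof. Duhamel's formula with $d=2$ and $p=4$ gives $\|\varphi_2\|_{L^\infty}\lesssim\|f\|_{L^4}$.

Finally, we combine maximal regularity with the Gagliardo--Nirenberg inequality $\|\nabla\varphi\|_4^2\lesssim\|\varphi\|_\infty\|\varphi\|_{H_2}$ and obtain
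\[
\|\varphi\|_{\cD_t}\lesssim\|g\|_{L^2}+\|u\|_{L^4}\|\nabla\varphi\|_{L^4}\lesssim\|g\|_{L^2}+\|u\|_{L^4}m^{1/2}\|\varphi\|_{\cD_t}^{1/2}.
\]
This proves the second bound. In general, approximate $u$ in $L^4V_{1/2}$ and $f$ in $L^4$ by smooth functions. A subsequence of the solutions converges weakly in $\cD_t$, with gradients converging weakly in $L^4$. The limit solves \eqref{eq-dual} and obeys both bounds.
\end{proof}

The bound in $\cD_t$ is quadratic in $u$. The weighted bound that follows is sublinear in $u$, and it holds in both two and three dimensions.

\begin{lem}[The weighted gradient]\label{lem-weight}
Let $u\in L^4(Q_t)$ take values in $V_0$, and let $\varphi\in\cD_t$ solve \eqref{eq-dual}. Suppose that, for some $\cE\ge1$,
\[
\|\varphi\|_{L^\infty(Q_t)}\le C_0,\qquad\|z^{-5/6}u\|_{L^2(Q_t)}+\|g\|_{L^2(Q_t)}\le C_0\cE^{1/2}.
\]
Then, for $0\le\gamma<1/2$ and with constants depending only on $C_0,\gamma,\kappa,T$,
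\[
\|\nabla\varphi\|_{L^2(Q_t)}\lesssim\cE^{1/4},\qquad\|z^{-\gamma}\nabla\varphi\|_{L^2(Q_t)}\lesssim\cE^{2/5}.
\]
\end{lem}

\begin{proof}
Unmarked norms are taken in $L^2(Q_t)$. Testing \eqref{eq-dual} with $\varphi$ removes the drift and gives
\[
\kappa\|\nabla\varphi\|^2\le\|\varphi\|_{L^\infty}\|g\|_{L^1}\lesssim\cE^{1/2}.
\]
The weighted bound takes two steps.

\begin{step}[A weighted estimate for the heat equation]
Suppose that $\psi\in\cD_t$ satisfies $-\partial_r\psi-\kappa\Delta\psi=\dv F+h$ and $\psi(t)=0$. We claim that
\begin{equation}\label{eq-wheat}
\|z^{-\gamma}\nabla\psi\|\lesssim\|z^{-\gamma}F\|+\|z^{1-\gamma}h\|.
\end{equation}
For $\varepsilon>0$, put $z_\varepsilon=z+\varepsilon$ and $\zeta=z_\varepsilon^{-\gamma}\psi$, and test with $z_\varepsilon^{-\gamma}\zeta$. The time derivative contributes a nonnegative term. The diffusion term is computed from
\[
\nabla\psi\cdot\nabla(z_\varepsilon^{-\gamma}\zeta)=|\nabla\zeta|^2-\gamma^2z_\varepsilon^{-2}\zeta^2 .
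\]
Hardy's inequality $\|\zeta/z\|\le2\|\nabla\zeta\|$ now gives
\[
\kappa(1-4\gamma^2)\|\nabla\zeta\|^2\le2\big(\|z^{-\gamma}F\|+\|z^{1-\gamma}h\|\big)\|\nabla\zeta\|,\qquad\|z_\varepsilon^{-\gamma}\nabla\psi\|\le2\|\nabla\zeta\|.
\]
Letting $\varepsilon\to0$ proves \eqref{eq-wheat}.
\end{step}

\begin{step}[Localization to a boundary layer]
For $0<\delta\le1$, let $\chi(z)$ be a cutoff that equals one for $z\le\delta/2$, vanishes for $z\ge\delta$, and satisfies $|\chi^{(j)}|\lesssim\delta^{-j}$. Since $\dv u=0$, the function $\psi=\chi\varphi$ solves the equation of the first step with
\[
F=\chi u\varphi,\qquad h=\chi g-\chi'u^z\varphi-2\kappa\chi'\dz\varphi-\kappa\chi''\varphi .
\]
We use the uniform bound on $\varphi$ in the terms containing $u$, and Hardy's inequality in the last term. This gives
\[
\|z^{-\gamma}F\|+\|z^{1-\gamma}h\|\lesssim\delta^{5/6-\gamma}\big(\|z^{-5/6}u\|+\|g\|\big)+\delta^{-\gamma}\|\nabla\varphi\|.
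\]
On $\{z\ge\delta/2\}$, the weight $z^{-\gamma}$ is at most $(2/\delta)^\gamma$. Therefore
\[
\|z^{-\gamma}\nabla\varphi\|\lesssim\delta^{-\gamma}\big(\delta^{5/6}\cE^{1/2}+\cE^{1/4}\big).
\]
With $\delta=\cE^{-3/10}$, the right-hand side equals $2\cE^{1/4+3\gamma/10}\le2\cE^{2/5}$.\qedhere
\end{step}
\end{proof}

\begin{prop}[Global a priori estimate]\label{prop-global}
Let $S\le T$, and let $(v,\eta)\in\cW([0,S])$ solve \eqref{eq-rem} with initial value $(u_0,\theta_0)\in V_{1/3}\times L^2$. Then
\[
\cE:=1+\sup_{t\le S}\|v(t)\|_2^2+\int_0^S\|\nabla v\|_2^2\dd t+\|\eta\|_{L^{4/3}(Q_S)}
\]
is bounded by a constant that depends only on $\nu,\kappa,T,M,\|u_0\|_{V_{1/3}}$ and $\|\theta_0\|_2$.
\end{prop}

\begin{proof}
The quantity $\cE$ is finite, and all implicit constants below depend only on the listed parameters. We prove in four steps that $\cE\lesssim\cE^{119/120}$.

\begin{step}[Bounds for the velocity]
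Interpolation, \eqref{eq-hardy} and the bound on $U$ give, on $(0,S)$,
\begin{equation}\label{eq-ubounds}
\|u\|_{L^4V_{1/2}}+\|u\|_{L^3V_{2/3}}+\|z^{-5/6}u\|_{L^2L^2}+\|v/z\|_{L^2L^2}\lesssim\cE^{1/2}.
\end{equation}
Apply \eqref{eq-prod} with $s_1=s_2=2/3$, and note that $L^{4/3}$ embeds in the dual of $H^{1/2}$. It follows that the right-hand side of the equation for $v$ has norm $O(\cE)$ in $L^{4/3}V_{-2/3}$. The norm of $e^{-\nu rA}\colon V_{-2/3}\to V_{5/4}$ is $O(r^{-23/24})$, which is integrable at zero. Duhamel's formula and \eqref{eq-hardy} therefore yield
\begin{equation}\label{eq-crude}
\|z^{-5/4}v\|_{L^{4/3}L^2}\lesssim\|v\|_{L^{4/3}V_{5/4}}\lesssim\cE .
\end{equation}
\end{step}

\begin{step}[Duality]
Fix $t\le S$. Let $g$ be either $v^z=u^z-U^z$ or any function with $\|g\|_{L^4(Q_t)}\le1$. We apply Lemma~\ref{lem-dual} with $(\lambda,f)=(1,-U^z)$ in the first case and with $(\lambda,f)=(0,g)$ in the second. In both cases, \eqref{eq-ubounds} and Lemma~\ref{lem-weight} give
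\begin{equation}\label{eq-phi}
\|\varphi\|_{L^\infty}\lesssim1,\qquad\|\varphi\|_{\cD_t}\lesssim\cE,\qquad\|\nabla\varphi\|_{L^2}\lesssim\cE^{1/4},\qquad\|z^{-\gamma}\nabla\varphi\|_{L^2}\lesssim_\gamma\cE^{2/5}
\end{equation}
for $0\le\gamma<1/2$. Since $\eta\in L^2H_{2/3}\cap H^1H_{-4/3}$ and $\varphi\in\cD_t$, we may differentiate $\int_\Omega\eta\varphi$ in time. The result is
\begin{equation}\label{eq-identity}
\int_{Q_t}g\eta=\int_\Omega\theta_0\varphi(0)+\int_{Q_t}Yu\cdot\nabla\varphi+\int_{Q_t}Zv\cdot\nabla\varphi .
\end{equation}
The first term on the right is $O(1)$. The second is at most $\|Y\|_{L^4}\|u\|_{L^4}\|\nabla\varphi\|_{L^2}\lesssim\cE^{3/4}$.
\end{step}

\begin{step}[The singular flux]
The last term in \eqref{eq-identity} is bounded by $MJ(\alpha)$, where
\[
J(s)=\int_{Q_t}z^{-s}|v||\nabla\varphi| .
\]
For $1\le s<3/2$, the bounds \eqref{eq-ubounds} and \eqref{eq-phi} give
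\[
J(s)\le\|v/z\|_{L^2}\|z^{1-s}\nabla\varphi\|_{L^2}\lesssim_s\cE^{9/10}.
\]
To go beyond $3/2$, we use the embedding $\cD_t\subset L^4H_{3/2}$, whose constant is independent of $t$. With \eqref{eq-hardy} and \eqref{eq-crude}, it gives
\[
J(5/3)\le\|z^{-5/4}v\|_{L^{4/3}L^2}\|z^{-5/12}\nabla\varphi\|_{L^4L^2}\lesssim\cE^2 .
\]
Define $s_0$ by $\alpha=\frac{11}{12}s_0+\frac1{12}\cdot\frac53$. Then $s_0=1.4957\ldots<3/2$, and H\"older's inequality gives
\[
J(\alpha)\le J(s_0)^{11/12}J(5/3)^{1/12}\lesssim\cE^{119/120}.
\]
Inserting both choices of $g$ into \eqref{eq-identity}, we conclude that
\begin{equation}\label{eq-work}
\|\eta\|_{L^{4/3}(Q_S)}+\sup_{t\le S}\Big|\int_{Q_t}v^z\eta\Big|\lesssim\cE^{119/120}.
\end{equation}
\end{step}

\begin{step}[The kinetic energy]
Test the first equation of \eqref{eq-rem} with $v$. Since $\int_\Omega(u\cdot\nabla v)\cdot v=0$, we obtain
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|v\|_2^2+\nu\|\nabla v\|_2^2=\int_\Omega(u\cdot\nabla v)\cdot U+\int_\Omega Yv^z+\int_\Omega v^z\eta .
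\]
By the inequalities of Ladyzhenskaya and Young, the first two terms on the right are at most
\[
\frac\nu2\|\nabla v\|_2^2+C\big(\|U\|_4^4+\|Y\|_2\big)\big(1+\|v\|_2^2\big).
\]
The time integral of $\|U\|_4^4+\|Y\|_2$ is bounded in terms of $M$ and $T$. We integrate in time, insert \eqref{eq-work}, and apply Gronwall's inequality. This bounds the velocity terms of $\cE$ by $C\cE^{119/120}$. The temperature term has the same bound by \eqref{eq-work}. Hence $\cE\lesssim\cE^{119/120}$, which proves the proposition.\qedhere
\end{step}
\end{proof}

\section{Proof of the main theorems}\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The constants $c_k$ were estimated in Lemma~\ref{lem-kernels}. We first solve the remainder equation globally, and then prove the three assertions in order.

\begin{step}[The solution map]
Let $(Z,U,Y)\in\cX_T$. Proposition~\ref{prop-global} bounds $\|v\|_{L^4V_{1/2}}$ on every interval of existence. Proposition~\ref{prop-local}(ii) then bounds the norm in $\cW$, uniformly for triples of norm at most $M$. The local solution can thus be continued in steps of a fixed length up to time $T$. Iterating the local Lipschitz estimate shows that the solution map
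\[
\cX_T\ni(Z,U,Y)\mapsto(v,\eta)\in\cW([0,T])
\]
is Lipschitz on bounded sets. By uniqueness, the solution on $[0,t]$ depends only on the triple on $[0,t]$. Adapted triples therefore give adapted solutions, and these are consistent in $T$.
\end{step}

\begin{step}[Regular spectra]
Let $\sigma$ be regular, and take the triple of Proposition~\ref{prop-noise} with $b=a+\fC(\sigma)$. Set $u=U+v$ and $\theta=Z+Y+\eta$. Then $(u,\theta-Z)\in\cS_T$. Moreover,
\begin{equation}\label{eq-vZ}
\|vZ\|_{L^1(Q_T)}\le\|z^\alpha Z\|_{L^\infty}\|z^{-4/3}v\|_{L^2}\|z^{4/3-\alpha}\|_{L^2}\lesssim\|z^\alpha Z\|_{L^\infty}\|v\|_{L^2V_{4/3}} .
\end{equation}
Since $UZ$ is integrable as well, so is $u\theta$. Adding \eqref{eq-ZU} and \eqref{eq-Y} to the weak form of \eqref{eq-rem} gives \eqref{eq-weak}.

Conversely, let $(u,\theta)$ be any solution, and put $v=u-U$ and $\eta=\theta-Z-Y$. In \eqref{eq-weak} we may test with eigenfunctions of $A$ and $B$ multiplied by functions of time. Subtracting \eqref{eq-ZU} shows that $v$ solves the first equation of \eqref{eq-rem}. Its right-hand side lies in $L^2V_{-2/3}$ by \eqref{eq-prod}, so \eqref{eq-MR} gives $v\in CV_{1/3}\cap L^2V_{4/3}$. Subtracting \eqref{eq-ZU} and \eqref{eq-Y} shows that $\eta$ solves the second equation. Its right-hand side lies in $L^2H_{-4/3}$ by \eqref{eq-prod2}. Thus $(v,\eta)\in\cW([0,T])$, and Proposition~\ref{prop-local} gives uniqueness. This proves (i).
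\end{step}

\begin{step}[The renormalized limit]
For $a=b-\fC(\sigma^{(n)})$, the solution is built from the triple with spectrum $\sigma^{(n)}$ and parameter $b$. By Proposition~\ref{prop-noise}, these triples converge in probability in $\cX_T$ to the triple of $\sigma$. The solution map is continuous, so the remainders converge in probability in $\cW([0,T])$, which embeds in $\cS_T$. The limit $(U+v,Z+Y+\eta)$ is determined by $\sigma$, $b$, the Brownian motions and the initial data. This proves (ii).
\end{step}

\begin{step}[Necessity of the counterterm]
Keep $a$ fixed. Let $(Z,U,Y)$ be the triple of $\sigma^{(n)}$ with $b=0$, and let $M_n$ be its norm. The sequence $M_n$ is bounded in probability. Write
\[
u=u^{(n)},\qquad v=u-U,\qquad\vartheta=\theta^{(n)}-Z,\qquad R=1+\|(u,\vartheta)\|_{\cS_T}.
\]
The equation for $v$, together with \eqref{eq-MR} and \eqref{eq-prod}, gives $\|v\|_{L^2V_{4/3}}\lesssim R^2$. Subtract \eqref{eq-ZU} and \eqref{eq-Y} from \eqref{eq-weak}, with $\varphi=(T-t)\sin(\pi z)$. We obtain
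\[
\frac{\kappa\pi T^2}2\big(a+\fC(\sigma^{(n)})\big)=-\int_{Q_T}\big((\vartheta-Y)(\dt\varphi+\kappa\Delta\varphi)+(vZ+u\vartheta)\cdot\nabla\varphi\big)-\int_\Omega\theta_0\varphi(0).
\]
By \eqref{eq-vZ}, it follows that $|a+\fC(\sigma^{(n)})|\le C(1+M_n)R^2$, with $C$ independent of $n$. If $\sigma$ is not regular, then $c_k\gtrsim|k|^{-1}$ and Fatou's lemma give $\fC(\sigma^{(n)})\to\infty$. Hence $R\to\infty$ in probability, which proves (iii).\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-3d}]
Here only the convolution and the constant boundary value need to be subtracted. We construct Galerkin approximations, bound them by duality, and pass to the limit.

\begin{step}[The approximate problem]
The bound \eqref{eq-Kk} holds for $k\in\ZZ^2$ and gives $\EE|Z|^2\lesssim z^{-2-2s}$. Fix $\alpha\in(1+s,3/2)$. We repeat the first step of the proof of Proposition~\ref{prop-noise}, with $z^{-5}$ in place of $z^{-4}$ in the mean value inequality. Almost surely, $z^\alpha Z$ is bounded on every $Q_T$, and the first identity of \eqref{eq-ZU} holds. Fix such a realization, and put $\Theta=Z+a\rho$, with $\rho=\int_0^tK\dd r$ as before. Then $z^\alpha\Theta$ is bounded, so $z\Theta\in L^\infty(0,T;L^2)$.

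Let $\Pi_n$ be the projection onto the first $n$ eigenfunctions of $A$. We seek $u=\Pi_nu$ and $\eta$ with initial values $\Pi_nu_0$ and $\theta_0$ such that
\[
\dt u+\nu Au=\Pi_n\big((\Theta+\eta)e_z-\dv(u\otimes u)\big),\qquad\dt\eta+\kappa B\eta+\dv(u\eta)=-\dv(u\Theta).
\]
The eigenfunctions are smooth and $O(z)$, so $u\Theta\in L^2(Q_T)$. The second equation defines $\eta\in CL^2\cap L^2H_1$ as a causal, locally Lipschitz function of $u$. The contraction principle gives a local solution, which continues as long as $\|u\|_2$ stays bounded.
\end{step}

\begin{step}[Uniform bounds]
On an interval of existence $[0,S]\subset[0,T]$, set
\[
\cE=1+\sup_{t\le S}\|u(t)\|_2^2+\int_0^S\|\nabla u\|_2^2\dd t .
\]
For $t\le S$, let $g$ be either $u^z$ or a function with $\|g\|_{L^3(Q_t)}\le1$. The drift is bounded, so \eqref{eq-dual} has a solution in $\cD_t$. As in Lemma~\ref{lem-dual}, it satisfies $\|\varphi\|_{L^\infty}\lesssim1$. This follows from the maximum principle in the first case, and from \eqref{eq-nash} with $d=p=3$ in the second. Duality and Lemma~\ref{lem-weight} with $\gamma=\alpha-1$ give
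\[
\Big|\int_{Q_t}g\eta\Big|=\Big|\int_\Omega\theta_0\varphi(0)+\int_{Q_t}\Theta u\cdot\nabla\varphi\Big|\lesssim1+\|u/z\|_{L^2}\|z^{1-\alpha}\nabla\varphi\|_{L^2}\lesssim\cE^{9/10}.
\]
In addition, $|\int_{Q_t}\Theta u^z|\le\|z\Theta\|_{L^2}\|u/z\|_{L^2}\lesssim\cE^{1/2}$. The energy identity for $u$ now yields $\cE\lesssim\cE^{9/10}$. Thus the approximations are global, and $\cE$ and $\|\eta\|_{L^{3/2}(Q_T)}$ are bounded uniformly in $n$.
\end{step}

\begin{step}[Compactness]
Denote the approximations by $(u_n,\eta_n)$. The equation bounds $\dt u_n$ in $L^{4/3}V_{-2}$, and the energy bounds $u_n$ in $L^{10/3}(Q_T)$. By the Aubin--Lions lemma and a diagonal argument, a subsequence satisfies, for every $T$,
\[
u_n\to u\ \text{ in }L^3(Q_T),\qquad u_n/z\rightharpoonup u/z\ \text{ in }L^2(Q_T),\qquad\eta_n\rightharpoonup\eta\ \text{ in }L^{3/2}(Q_T).
\]
The limit $u$ inherits the energy bound. The products $u_n\otimes u_n$, $u_n\eta_n$ and $u_n\Theta=(u_n/z)(z\Theta)$ converge weakly in $L^1(Q_T)$ to the corresponding products of the limits. Hence $u$ and $\theta=\Theta+\eta$ satisfy \eqref{eq-weak} and have the stated regularity.\qedhere
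\end{step}
\end{proof}

\end{document}
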